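\documentclass[reqno,12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Algebraicity of singular Levi-flat hypersurfaces]
{Algebraicity of singular Levi-flat hypersurfaces with compact leaves in complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H\subset\bP^n$, $n\ge2$, be a real-analytic hypersurface induced by a curve in the Grassmannian $G(n+1,n)$. Lebl proved that if $H$ has a global defining function, then the closure of its top-dimensional smooth part is a union of hyperplanes, and that $H$ is algebraic if it has a degenerate singularity. We prove that the defining function alone forces $H$ to lie in a real-algebraic hypersurface, whatever its singularities. The same holds for Levi-flat hypersurfaces with compact leaves of any degree. For $n\ge3$ we prove Chow's theorem for Levi-flat hypersurfaces whose leaves are hyperplanes, with no defining function assumed. Hence Lebl's nonalgebraic construction in $\bP^2$ does not extend to higher dimension, contrary to his conjecture. In $\bP^2$ we construct a new nonalgebraic example, whose Levi-foliation extends to an algebraic $3$-web.
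\end{abstract}

\maketitle

\section{Introduction}

Closed complex analytic subsets of $\bP^n$ are algebraic by Chow's theorem \cite{Chow}. A Levi-flat hypersurface is a real one-parameter family of complex hypersurfaces, and one may ask how much of the theorem survives for it. Lebl \cite{L15} studied the case in which the members of the family are hyperplanes, and found a counterexample in $\bP^2$. We show that his counterexample depends on two things: the absence of a global defining function, and the dimension being two.

Throughout, $n\geq2$, and a \emph{subvariety} is a closed set given locally by real-analytic equations. It is \emph{algebraic} if it is the zero set of bihomogeneous polynomials. For a subvariety $H\subset\bP^n$, let $H^*$ be the set of points near which $H$ is a real-analytic manifold of dimension $2n-1$. We call $H$ \emph{Levi-flat} if $H^*$ is foliated by complex hypersurfaces, and a leaf \emph{compact} if it lies in a complex algebraic hypersurface. We say $H$ is \emph{induced} by a curve $C\subset G(n+1,n)$ if it is the smallest subvariety containing the hyperplanes in $C$.

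The study of singular Levi-flat hypersurfaces goes back to Bedford and to Burns and Gong \cite{BG}. Lebl \cite{L12} proved that an irreducible Levi-flat hypersurface with infinitely many compact leaves lies in an algebraic one if it has local meromorphic first integrals. Fern\'andez-P\'erez, Mol and Rosas \cite{FMR} proved semialgebraicity when all leaves are compact and the singular set of $\overline{H^*}$ has dimension at most $2n-4$. Sc\'ardua \cite{Sc} recently gave criteria for a foliation tangent to a Levi-flat hypersurface to have a rational first integral. In all these results the Levi-foliation extends to a holomorphic foliation. In general it can only be expected to extend to a web, see Brunella \cite{Br} and Shafikov and Sukhov \cite{SS}.

This is already so for hypersurfaces induced by a curve. The main theorem of \cite{L15} assumes that a nontrivial real-analytic function near $H$ vanishes on $H$. It concludes that $\overline{H^*}$ is a union of hyperplanes, that the singular set has dimension $2n-2$ or $2n-4$, and that $H$ is algebraic in the second case. Algebraicity is also proved there when $H$ has a degenerate singularity, that is, a point on infinitely many of its hyperplanes. Da Silva and Fern\'andez-P\'erez \cite{SF} build on this in their study of webs tangent to $H$. Our first result needs no assumption on the singular set.

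\begin{thm}\label{thm:main}
Let $H\subsetneq\bP^n$ be a subvariety. Let $C_H\subset G(n+1,n)$ be the set of hyperplanes contained in $H$, and let $Y_H\subset H$ be their union. Suppose one of the following holds.
\begin{enumerate}[(a)]
\item A real-analytic function $r$, defined in a neighbourhood of $H$ and not identically zero on any of its components, vanishes on $H$.
\item $n\ge3$, and $\dim\bigl(H\setminus(Y_H\cup X)\bigr)\le2n-2$ for some algebraic subvariety $X\subsetneq\bP^n$, possibly empty.
\end{enumerate}
Then $C_H$ and $Y_H$ are semialgebraic. If moreover $H$ is induced by a curve, then $H$ lies in a proper algebraic subvariety and $\overline{H^*}$ is semialgebraic.
\end{thm}

By (a), every hypersurface covered by \cite[Theorem 1.1]{L15} lies in an algebraic one. Part (b) gives a Chow theorem without defining function, and a converse to Lebl's theorem.

\begin{cor}\label{cor:main}
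Let $n\ge3$ and let $H\subset\bP^n$ be a subvariety of codimension one.
\begin{enumerate}[(1)]
\item If $H$ is Levi-flat and its leaves lie in hyperplanes, then $\overline{H^*}$ is semialgebraic.
\item If $H$ is induced by an irreducible real-analytic curve, the following are equivalent:
\begin{enumerate}[(i)]
\item $H$ satisfies (a);
\item $\overline{H^*}$ is a union of hyperplanes;
\item $H$ lies in a proper algebraic subvariety.
\end{enumerate}
\end{enumerate}
\end{cor}

The example in \cite[\S5]{L15} is the union of a nonalgebraic curve of lines and an algebraic set, and it is conjectured there that a similar construction gives a subvariety when $n\ge3$. By (b), such a union is never a subvariety for $n\geq 3$, even after a set of real codimension two is added to it.

For functions defined on all of $\bP^n$, part (a) extends to every degree.

\begin{thm}\label{thm:degree}
Let $r\not\equiv0$ be a real-analytic function on $\bP^n$. For each $d$, the irreducible complex hypersurfaces of degree $d$ in $\{r=0\}$ form a semialgebraic family of real dimension at most one.

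Consequently, if $H\subset\bP^n$ is a Levi-flat subvariety of codimension one with all leaves compact, then $\overline{H^*}$ is semialgebraic if and only if some real-analytic function $r\not\equiv0$ on $\bP^n$ vanishes on $H^*$.
\end{thm}

One might hope to replace ``foliation'' by ``web'' in the results of \cite{L12,FMR} and so avoid the defining function. Even a global algebraic web is not enough.

\begin{thm}\label{thm:example}
There is a Levi-flat subvariety $H=\overline{H^*}\subset\bP^2$, equal to the union of the lines in a closed real-analytic curve $C\subset G(3,2)$, such that $C$ lies on a smooth complex cubic but $H$ lies in no proper algebraic subvariety. The curve $C$ lies in no projective image of $\R\bP^2$.
\end{thm}

The curves in Lebl's example do lie in $\R\bP^2$, and they lie on no complex algebraic curve. The idea behind our proofs is visible in the Whitney umbrella of \cite[Example 1.3]{L15}.

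\begin{example}
Let $L_c\subset\C^2$ be the line $w=cz+c^2$. For nonreal $c$, the lines $L_c$ and $L_{\bar c}$ meet at $(-c-\bar c,-|c|^2)$. These points form the handle of the umbrella induced by the $L_c$ with $c$ real. So the handle sees every complex value of the parameter.
\end{example}

In general, a subvariety containing a real curve of hyperplanes must contain the intersections of conjugate members of the complexified curve, however far that curve is continued. Under either hypothesis of Theorem~\ref{thm:main}, this confines the continuation to a subanalytic set of real dimension two, and algebraicity follows.

\section{Complexified curves of hypersurfaces}

We use the standard properties of subanalytic subsets of compact real-algebraic manifolds \cite{BM,DM}. A set defined from such sets by a first-order formula is subanalytic. The formula may involve closures, local dimensions, tangent spaces, and real-analytic functions restricted to compact subanalytic sets. A subanalytic set has a finite stratification by connected subanalytic real-analytic manifolds, in which the frontier of a stratum consists of strata of smaller dimension. For complex analytic sets we refer to \cite{Ch,Lo}; their dimensions are complex dimensions. To \emph{polarize} an identity $Q(t,\bar t)=0$, with $Q$ holomorphic, is to conclude that $Q(t,s)=0$.

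Fix $d\geq1$ and let $P$ be the projective space of forms of degree $d$ on $\C^{n+1}$. For $d=1$ it is $G(n+1,n)$. Write $D_f$ for the zero set of $f$, and $\bar f$ for the form with conjugate coefficients. Put
\[
Z=P\times P,\qquad \iota(f,g)=(\bar g,\bar f),\qquad \Delta=\{(f,\bar f):f\in P\},
\]
and let $Z^\circ$ be the Zariski open set of pairs of irreducible forms. The totally real manifold $\Delta$ is the fixed set of $\iota$. Define
\[
\Lambda(f,g)=D_f\cap D_{\bar g}=\{p\in\bP^n:(p,\bar p)\in D_f\times D_g\}.
\]
Then $\Lambda\circ\iota=\Lambda$, and $\Lambda(\sigma)$ has pure dimension $n-2$ for $\sigma\in Z^\circ\setminus\Delta$.

An \emph{arc} is a real-analytic embedding $t\mapsto f_t$ of a short interval around $0$ into the irreducible forms. It extends holomorphically to small complex $t$, and its \emph{complexification} is
\[
A(t)=\bigl(f_t,\overline{f_{\bar t}}\bigr),\qquad\text{so that}\qquad \Lambda(A(t))=D_{f_t}\cap D_{f_{\bar t}}.
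\]

\begin{lemma}\label{lem:reduce}
Let $H\subsetneq\bP^n$ be a subvariety, and let $C_d$ be the set of irreducible $f\in P$ with $D_f\subset H$. Then $C_d$ is subanalytic of dimension at most one. If the complexification of every arc in $C_d$ lies in a complex algebraic curve, then $C_d$ is semialgebraic. In that case $\bigcup_{f\in C_d}D_f$ is semialgebraic and lies in a proper algebraic subvariety.
\end{lemma}

\begin{proof}
The set $C_d$ is defined by a first-order formula. Suppose it contains a real surface through $f$. Its tangent plane is spanned by forms $u_1,u_2$ that are $\R$-independent modulo $f$. The function $u_1/u_2$ on $D_f$ is nonconstant or a nonreal constant. So $u_1(p),u_2(p)$ are $\R$-independent at some smooth point $p\in D_f$. The hypersurfaces then cover a neighbourhood of $p$, which is impossible.

A complex algebraic curve meets $\Delta$ in a real-algebraic set of dimension at most one. So under the hypothesis, each stratum of $C_d$ lies in a real-algebraic curve. A subanalytic subset of such a curve has finitely many components, and is therefore semialgebraic. The union of the $D_f$ is then semialgebraic by Tarski--Seidenberg, and has dimension at most $2n-1$.
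\end{proof}

\begin{lemma}\label{lem:star}
If $H\subsetneq\bP^n$ is a subvariety and $H^*$ lies in a proper algebraic subvariety $X$, then $\overline{H^*}$ is semialgebraic.
\end{lemma}

\begin{proof}
Stratify $X$ by finitely many connected semialgebraic real-analytic manifolds. A stratum of dimension $2n-1$ that shares an open set with $H^*$ lies in $H$. Since $\dim(H\setminus H^*)\le2n-2$, it lies in $\overline{H^*}$. These strata contain a dense subset of $H^*$, so the closure of their union is $\overline{H^*}$.
\end{proof}

A \emph{disc} is a nonconstant holomorphic map from a disc in $\C$ to $Z$. Two discs are \emph{adjacent} if they agree on a nonempty open set after a holomorphic change of parameter. A \emph{continuation} of a disc $A$ is a disc joined to $A$ by a finite chain of adjacent discs. A disc and its continuations lie in the same closed analytic subsets of $Z$.

The next lemma is in the spirit of the o-minimal Chow theorem of Peterzil and Starchenko \cite{PS}, but no closed analytic set is given in advance. We use Alexander's reflection theorem \cite{Al}: \emph{if $\Omega\subset\C^m$ is open, $W$ is a closed analytic subset of $\Omega\setminus\R^m$ of pure dimension one, and both are invariant under conjugation, then $\overline W\cap\Omega$ is analytic.}

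\begin{lemma}\label{lem:tame}
Let $A$ be a disc. If a subanalytic set $K\subset Z$ of real dimension at most two contains the images of all continuations of $A$, then $A$ lies in a complex algebraic curve.
\end{lemma}

\begin{proof}
We may assume $K$ is closed. Stratify it, and let $W$ be the union of the two-dimensional strata that share a nonempty open set with the image of some continuation. Every continuation maps a dense open set into $W$, so its image lies in $\overline W$. A stratum in $W$ has complex tangent planes on an open set, hence everywhere. It is therefore a connected complex curve, and every disc in it is a continuation of $A$.

We claim $\overline W$ is complex analytic away from the finitely many point strata. This is clear at points of $W$. Let $q\in\overline W$ lie on a one-dimensional stratum $\gamma$. Choose a coordinate ball $\Omega$ centred at $q$ such that $\gamma\cap\Omega\subset\R^m$ and $\Omega$ meets no other stratum of dimension less than two. Then $(W\cap\Omega)\setminus\R^m$ is a closed complex curve in $\Omega\setminus\R^m$, and so is its union with its mirror image. By Alexander's theorem the closure $W_1$ of this union is a complex curve in $\Omega$. It contains $\overline W\cap\Omega$.

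If an irreducible component of $W_1$ shares an open set with $W$, then every disc in its normalization is a continuation of $A$, so the component lies in $\overline W$. Hence $\overline W\cap\Omega$ is the union of these components, which proves the claim. By the theorems of Remmert--Stein and Chow, $\overline W$ is an algebraic curve.
\end{proof}

Our conditions on $\Lambda(\sigma)$ degenerate on $\Delta$, which may disconnect a disc. Symmetry lets us cross it.

\begin{lemma}\label{lem:cross}
Let $E$ be a closed real-analytic subvariety of $Z^\circ\setminus\Delta$ with $\iota(E)=E$. If a disc $A$ maps a nonempty open set into $E$, then every continuation $B$ of $A$ maps $B^{-1}(Z^\circ\setminus\Delta)$ into $E$. This set is open and dense in the domain of $B$.
\end{lemma}

\begin{proof}
By induction along a chain it suffices to treat $B=A$. The preimage of $Z\setminus Z^\circ$ is discrete, and that of $\Delta$ is real-analytic of dimension at most one. Remove a discrete set from the domain, so that $A$ takes values in $Z^\circ$ and $A^{-1}(\Delta)$ is a smooth curve. The domain remains connected.

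By the identity theorem, each component of the complement of this curve is mapped into $E$ as soon as some nonempty open subset of it is. Near a point of the curve, choose a holomorphic coordinate $t$ in which the curve is the real axis. The holomorphic maps $A(t)$ and $\iota(A(\bar t))$ agree for real $t$, hence everywhere. So one side of the curve is mapped into $E$ if and only if the other is. Connectedness finishes the proof.
\end{proof}

We will twice use an elementary fact:
\begin{equation}\label{eq:tensor}
\parbox{0.85\textwidth}{If a subspace $T\subset U_1\oplus U_2$ has dimension at least two and both its projections are nonzero, then $u_1\otimes v_2\ne u_2\otimes v_1$ for some $(u_1,v_1),(u_2,v_2)\in T$.}
\end{equation}
Indeed, choose $(u_1,v_1)$ with both entries nonzero. Equality would force $(u_2,v_2)$ to be a multiple of it.

\begin{lemma}\label{lem:fill}
Let $S\subset Z^\circ$ be a connected complex submanifold of dimension at least two on which neither $f$ nor $g$ is constant. Let
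\[
I_S=\{(f,g,z,w)\in S\times\bP^n\times\bP^n: f(z)=g(w)=0\}.
\]
Then every nonempty open subset of $I_S$ projects onto a set with interior in $\bP^n\times\bP^n$.
\end{lemma}

\begin{proof}
The map $I_S\to S$ is open. So the given subset meets the fibre over some $(f,g)$ at which both projections of $S$ have nonzero differential. Tangent vectors to $S$ there are pairs $(u,v)$ of forms modulo $f$ and $g$. By \eqref{eq:tensor}, two of them make $u_1(z)v_2(w)-u_2(z)v_1(w)$ not identically zero on the irreducible variety $D_f\times D_g$. At a smooth point where it is nonzero, $I_S\to\bP^n\times\bP^n$ is a submersion.
\end{proof}

Call a complex analytic set in an open subset of $Z$ \emph{thin} if $f$ or $g$ is constant on each of its irreducible components of dimension at least two.

\begin{prop}\label{prop:criterion}
Let $E$ be as in Lemma~\ref{lem:cross}. Suppose $E$ is subanalytic in $Z$ and is locally contained in thin analytic sets. If the complexification $A$ of an arc maps a nonempty open set into $E$, then $A$ lies in a complex algebraic curve.
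\end{prop}

\begin{proof}
Let $K$ be the closure of the set of points at which $E$ has real dimension at most two. Both coordinates of a continuation $B$ of $A$ are nonconstant. So $B$ meets the components of dimension at least two of a thin set only at isolated parameters. By Lemma~\ref{lem:cross}, $B$ maps a dense set into $K$, hence its image lies in $K$. Apply Lemma~\ref{lem:tame}.
\end{proof}

\section{Hyperplanes and a global defining function}

In this section and the next, $d=1$ and $Z^\circ=Z$. We write points of $Z$ as $(x,y)$, hyperplanes as $L_x$, and use the same letters for representatives in the space $V$ of linear forms. Off $\Delta$, the set $\Lambda(x,y)$ is a linear subspace of codimension two. Define
\[
E_0=\{\sigma\in Z\setminus\Delta:\Lambda(\sigma)\subset H\}.
\]
This set is subanalytic, $\iota$-invariant, and closed in $Z\setminus\Delta$. It is also real-analytic there. To see this, fix $\sigma_0\in E_0$ and $p\in\Lambda(\sigma_0)$, and write the nearby $\Lambda(\sigma)$ as graphs near $p$. Such a subspace lies in $H$ exactly when all Taylor coefficients of the restriction to it of a local defining function vanish.

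The following computation is related to the one in \cite[Lemma 5.1]{L15}.

\begin{lemma}\label{lem:handle}
Let $A(t)=(x(t),y(t))$ be the complexification of an arc in $C_H$. Then $A(t)\in E_0$ for small nonreal $t$. If $r$ is as in (a) and $R(z,w)$ is its complexification, then for such $t$ there is $p_t\in\Lambda(A(t))$ such that $R$ vanishes on $L_{x(t)}\times L_{y(t)}$ near $(p_t,\bar p_t)$.
\end{lemma}

\begin{proof}
The space $\Lambda(A(t))$ is cut out by $x(t)$ and $(x(t)-x(\bar t))/(t-\bar t)$. As $t\to0$ it converges to the space cut out by $x(0)$ and $x'(0)$. Fix a point $p$ of this limit and points $p_t\in\Lambda(A(t))$ tending to $p$.

In affine coordinates centred at $p$, write $L_{x(t)}$ as $z_1=h(t,z')$. Then $L_{y(t)}$ is $w_1=\bar h(t,w')$, where $\bar h$ has conjugate Taylor coefficients. Let $\rho(z,\bar z)$ be real-analytic and vanish on $H$ near $p$. The holomorphic function
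\[
\rho\bigl(h(t,z'),z',\bar h(t,w'),w'\bigr)
\]
vanishes when $t$ is real and $w'=\bar z'$, so it vanishes identically. Thus $\rho$ vanishes on $L_{x(t)}\times L_{y(t)}$ in a fixed neighbourhood of $(p,\bar p)$ for all small $t$.

Taking $\rho=r$ gives the second claim. Taking for $\rho$ a local defining function shows that $H$ contains an open piece of $\Lambda(A(t))$, hence all of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under hypothesis (a)]
We may take $r$ real-valued, so that $R(z,w)=\overline{R(\bar w,\bar z)}$. Let $E$ be the set of $(x,y)\in E_0$ such that $R$ vanishes on $L_x\times L_y$ near $(p,\bar p)$ for some $p\in\Lambda(x,y)$. Since $\Lambda(x,y)$ is connected and $L_x\times L_y$ is smooth, ``some'' may be replaced by ``every''. The set $E$ is subanalytic and $\iota$-invariant.

Fix $\sigma_0\in E_0$ and $p\in\Lambda(\sigma_0)$. Write the nearby $L_x\times L_y$ as graphs near $(p,\bar p)$, and set the Taylor coefficients of the restriction of $R$ equal to zero. This defines a complex analytic set $E'$ near $\sigma_0$, with $E=E_0\cap E'$ there. The germ of $R$ at $(p,\bar p)$ is nonzero, so $E'$ is thin by Lemma~\ref{lem:fill}.

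By Lemma~\ref{lem:handle} and Proposition~\ref{prop:criterion}, the complexification of every arc in $C_H$ lies in an algebraic curve. By Lemma~\ref{lem:reduce}, $C_H$ and $Y_H$ are semialgebraic, and $Y_H$ lies in a proper algebraic subvariety. If $H$ is induced by a curve, that subvariety contains $H$ by minimality, and Lemma~\ref{lem:star} applies.
\end{proof}

\section{Dimension three and higher}

We now assume (b). Enlarging $X$, we take it to be the zero set of one nonzero bihomogeneous polynomial. For a line $\ell\subset G(n+1,n)$, also regarded as a two-dimensional subspace of $V$, put $\Lambda_\ell=\bigcap_{x\in\ell}L_x$. Thus $\Lambda(x,y)=\Lambda_\ell$ for the line $\ell$ through $x$ and $\bar y$. We first show that $H$ contains few subspaces $\Lambda_\ell$ apart from the obvious ones.

\begin{lemma}\label{lem:F}
The subanalytic set of lines
\[
F=\{\ell:\Lambda_\ell\subset H,\ \Lambda_\ell\not\subset X,\ \ell\cap C_H=\emptyset\}
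\]
has real dimension at most two.
\end{lemma}

\begin{proof}
For $\ell\in F$ and $x\in C_H$, the space $L_x\cap\Lambda_\ell$ has real dimension $2n-6$. As $C_H$ is compact of dimension at most one, $\Lambda_\ell\cap Y_H$ is closed and nowhere dense in $\Lambda_\ell$. The same holds for $\Lambda_\ell\cap X$.

Suppose $F$ contains a three-dimensional manifold $S$. The pairs $(\ell,p)$ with $\ell\in S$ and $p\in\Lambda_\ell\setminus(Y_H\cup X)$ form a nonempty manifold of dimension $2n-1$. It maps to $H\setminus(Y_H\cup X)$, which has dimension at most $2n-2$. Near a point of maximal rank, the image is a real-analytic manifold $M$ with $\dim M\le2n-2$, and the fibres have positive dimension. So at each $p\in M$ the germs of infinitely many $\Lambda_\ell$ lie in $M$.

Two of these span a complex hyperplane in $T_pM$, so $M$ is a complex hypersurface. Let $L$ be its projective tangent hyperplane at $p$. Then $M\cap L$ contains infinitely many distinct irreducible germs of dimension $n-2$ at $p$. Hence $M$ and $L$ agree near $p$. It follows that $L\subset H$ and $p\in Y_H$, a contradiction.
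\end{proof}

Call a disc $B(t)=(x(t),y(t))$ \emph{nonplanar} if neither $x(t)$ nor $y(t)$ stays in a two-dimensional projective subspace. This property passes to continuations. Where $B(t)\notin\Delta$, let $\ell(t)$ be the line through $x(t)$ and $\overline{y(t)}$. The next lemma is a version of the classical trisecant lemma and of the description of a congruence of lines by its focal points. Recall that the tangent space at $\ell$ to the Grassmannian of lines is $\operatorname{Hom}(\ell,V/\ell)$.

\begin{lemma}\label{lem:focal}
Let $B$ be nonplanar. For $t$ in a dense open set:
\begin{enumerate}[(i)]
\item $t\mapsto\ell(t)$ is an immersion, and the complex span of its tangent plane contains exactly two maps of rank one up to scalars, with kernels $x(t)$ and $\overline{y(t)}$;
\item $\ell(t)\cap C_H=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c(s)=\overline{y(\bar s)}$, so that $\ell(t)$ is spanned by $x(t)$ and $c(\bar t)$. We claim $x(t),x'(t),c(\bar t),c'(\bar t)$ are independent on a dense open set. Otherwise, polarizing gives
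\[
x(t)\wedge x'(t)\wedge c(s)\wedge c'(s)=0\qquad\text{for all } t,s.
\]
Fix $s$ with $c(s)\wedge c'(s)\ne0$. The projection of the curve $x$ from this tangent line has zero derivative wherever it is defined, so $x$ lies in a plane. This proves the claim.

At such $t$, let $\varphi_{\alpha,\beta}\in\operatorname{Hom}(\ell,V/\ell)$ send $x$ to $\alpha x'$ and $c$ to $\beta c'$. The derivative of $\ell(t)$ in the direction $v\in\C$ is $\varphi_{v,\bar v}$. The complex span of these maps consists of all $\varphi_{\alpha,\beta}$, and such a map has rank one precisely when exactly one of $\alpha,\beta$ is zero. This proves (i).

The map $(t,[\alpha:\beta])\mapsto[\alpha x(t)+\beta c(\bar t)]$ is an immersion, because $\alpha vx'+\beta\bar vc'\notin\ell$ for $v\neq0$. So the preimage of $C_H$ is closed and has dimension at most one. Its projection to the $t$-plane is relatively closed and has measure zero, which proves (ii).
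\end{proof}

It remains to treat the subspaces that lie in $X$. We begin with the Segre variety argument of Diederich and Forn\ae ss \cite{DF}.

\begin{lemma}\label{lem:X}
If $B$ is nonplanar and $\Lambda(B(t))\subset X$ for $t$ in a nonempty open set, then $B$ lies in a complex algebraic curve.
\end{lemma}

\begin{proof}
The vectors annihilated by independent forms $x$ and $\bar y$ are the contractions of $x\wedge\bar y$ with elements of $\bigwedge^3\C^{n+1}$. Substituting these in the equation of $X$, we see that off $\Delta$ the condition $\Lambda(\sigma)\subset X$ is a system of polynomial equations $Q_j(\sigma,\bar\sigma)=0$. Polarizing gives $Q_j(B(t),\overline{B(s)})=0$ for all $t,s$. Let $\Gamma$ be the complex Zariski closure of the image of $B$, which is irreducible. Passing to the closure in one variable at a time gives $Q_j(\sigma,\bar\sigma')=0$ on $\Gamma\times\Gamma$. Hence $\Lambda(\sigma)\subset X$ for all $\sigma\in\Gamma\setminus\Delta$.

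Suppose $\dim\Gamma\ge2$, and let $\Gamma_1,\Gamma_2$ be the projections of $\Gamma$. Consider smooth points $\sigma=(x,y)\in\Gamma\setminus\Delta$ at which both projections are submersions onto smooth points. Let $\ell$ be the line through $x$ and $\bar y$, and let $T$ be the image of $T_\sigma\Gamma$ in $V/\ell\oplus V/\bar\ell$. We claim $T$ satisfies the hypothesis of \eqref{eq:tensor} for $\sigma$ in a dense open set.

The map $T_x\Gamma_1\to V/\ell$ has kernel of dimension at most one. It is injective unless $\bar y$ lies in the projective tangent space of $\Gamma_1$ at $x$. If that happens on an open subset of $\Gamma$, polarizing shows that this tangent space contains the conjugate of an open piece of $\Gamma_2$. As $\Gamma_2$ is not planar, $\dim\Gamma_1\ge3$. So at generic $\sigma$ the map is injective or has rank at least two. The same holds for $T_y\Gamma_2\to V/\bar\ell$. Thus both projections of $T$ are nonzero, and $\dim T\geq2$: either one projection has rank at least two, or $T\cong T_\sigma\Gamma$.

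Choose $(u_1,v_1),(u_2,v_2)\in T$ by \eqref{eq:tensor}. The sesquilinear form $u_1(p)v_2(\bar p)-u_2(p)v_1(\bar p)$ is then nonzero at some $p\in\Lambda_\ell$. So $(u,v)\mapsto(u(p),\bar v(p))$ maps $T_\sigma\Gamma$ onto $\C^2$. By the implicit function theorem, the spaces $\Lambda(\sigma')$ with $\sigma'\in\Gamma$ near $\sigma$ cover a neighbourhood of $p$. This contradicts $X\ne\bP^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under hypothesis (b)]
As in case (a), it suffices to show that the complexification $A$ of an arc in $C_H$ lies in an algebraic curve.

Suppose first that the arc lies in a plane. Since $n\ge3$, its hyperplanes have a common point $p$, and we argue as in \cite[Theorem 1.2]{L15}. In affine coordinates centred at $p$, the lowest homogeneous part of a local defining function of $H$ vanishes on each of these hyperplanes. So they lie in a proper algebraic subvariety, to which case (a) applies.

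Now suppose $A$ is nonplanar. If some continuation satisfies the hypothesis of Lemma~\ref{lem:X}, we are done. Otherwise, for every continuation $B$ we have $\Lambda(B(t))\not\subset X$ on a dense open set. By Lemmas~\ref{lem:handle} and \ref{lem:cross}, $\Lambda(B(t))\subset H$ whenever $B(t)\notin\Delta$. By Lemma~\ref{lem:focal}, $\ell(t)$ is therefore an immersion into $F$ on a dense open set. Stratify $F$. By Lemma~\ref{lem:F}, on a smaller dense open set $\ell(t)$ parametrizes open pieces of two-dimensional strata.

Let $K$ be the set of $(x,y)\in Z\setminus\Delta$ with the following property. The line $\ell$ through $x$ and $\bar y$ lies in a two-dimensional stratum $S$ of $F$, and the complex span of $T_\ell S$ contains exactly two maps of rank one up to scalars, with kernels $x$ and $\bar y$. The set $K$ is subanalytic. At most two of its points correspond to each $\ell\in F$, so $\dim K\le2$. By Lemma~\ref{lem:focal}(i), every continuation of $A$ lies in $\overline K$. Lemma~\ref{lem:tame} finishes the proof.
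\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In (1) we have $H^*\subset Y_H$, so (b) holds with $X$ empty, and Lemma~\ref{lem:star} applies. In (2), the implication (i)$\Rightarrow$(ii) is \cite[Theorem 1.1(ii)]{L15}, and (ii)$\Rightarrow$(iii) is case (b). If a nonzero polynomial $Q$ of bidegree $(k,k)$ vanishes on $H$, then $|Q|^2/\|z\|^{4k}$ gives (i).
\end{proof}

\section{Leaves of arbitrary degree}

Let $r\not\equiv0$ be real-analytic on $\bP^n$; we may take it real-valued. Extend it to a holomorphic function $R$ on a connected neighbourhood $U$ of $\{(p,\bar p)\}$ in $\bP^n\times\bP^n$. The products $D_f\times D_g$ may now be singular and locally reducible, so we work with one branch at a time.

Let $\sE\subset Z^\circ\times U$ be the set of $(f,g,z,w)$ such that $R$ vanishes on an irreducible component of the germ of $D_f\times D_g$ at $(z,w)$. Equivalently, $(D_f\times D_g)\cap\{R=0\}$ has dimension $2n-2$ at $(z,w)$. By the Cartan--Remmert theorem on fibre dimension, $\sE$ is a closed analytic set. Its nonempty fibres over $Z^\circ$ have pure dimension $2n-2$. Put
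\[
E=\{\sigma\in Z^\circ\setminus\Delta:(\sigma,p,\bar p)\in\sE\text{ for some }p\in\bP^n\}.
\]

\begin{lemma}\label{lem:E}
The set $E$ is subanalytic, $\iota$-invariant, and a thin closed complex analytic subset of $Z^\circ\setminus\Delta$.
\end{lemma}

\begin{proof}
The first two properties follow from the definition and the reality of $r$. Closedness follows from the compactness of $\bP^n$.

Let $q=(\sigma_0,p,\bar p)\in\sE$ with $\sigma_0=(f_0,g_0)\notin\Delta$. We claim that a neighbourhood of $q$ in $\sE$ projects into $E$. Take points $(f_k,g_k,z_k,w_k)\in\sE$ tending to $q$, and a small coordinate ball $\Omega$ centred at $p$. There are irreducible components $B_k$ of $D_{f_k}\cap\Omega$ and $B_k'$ of $D_{\bar g_k}\cap\Omega$, through $z_k$ and $\bar w_k$, such that $R(z,\bar z')=0$ for all $(z,z')\in B_k\times B_k'$. We must show that $B_k\cap B'_k\neq\emptyset$ for large $k$.

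Choose a linear map $\lambda\colon\C^n\to\C^{n-2}$ such that $p=0$ is isolated in $\Lambda(\sigma_0)\cap\ker\lambda$. The origin is then an isolated zero of
\[
\Psi(z,z')=(z-z',\lambda(z))\in\C^{2n-2}
\]
on $D_{f_0}\times D_{\bar g_0}$. So there are a small sphere about the origin and $\varepsilon>0$ such that, for large $k$, we have $|\Psi|>\varepsilon$ on the intersection of the sphere with $B_k\times B_k'$. Consider the part of $B_k\times B_k'$ inside the sphere where $|\Psi|<\varepsilon$. It contains $(z_k,\bar w_k)$, has pure dimension $2n-2$, and is mapped properly, hence finitely, to the $\varepsilon$-ball. This map is therefore onto, so $\Psi$ has a zero on $B_k\times B_k'$. The claim follows.

Since the fibres of $\sE\to Z^\circ$ have constant dimension, Remmert's rank theorem gives arbitrarily small neighbourhoods of $q$ whose projections are analytic near $\sigma_0$. Cover the compact set of all such $q$ over $\sigma_0$ by finitely many neighbourhoods that have this property and project into $E$. Near $\sigma_0$, the set $E$ is the union of their projections, so it is analytic.

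Finally, let $S$ be the regular part of an irreducible component of $E$. The part of $\sE$ over $S$ has dimension $\dim S+2n-2$, so it contains a nonempty open subset of $I_S$. As $R\not\equiv0$, Lemma~\ref{lem:fill} shows that $E$ is thin.
\end{proof}

We now need a replacement for Lemma~\ref{lem:handle}. Nearby leaves always meet, but they must meet along a branch on which $R$ is known to vanish. We find it from the negativity of the cotangent bundle of $\bP^n$, an ingredient familiar from the nonexistence theorems for smooth Levi-flat hypersurfaces, such as \cite{Siu}.

\begin{lemma}\label{lem:start}
If $r$ vanishes on the hypersurfaces of an arc $f_t$, then the complexification of the arc maps a nonempty open set into $E$.
\end{lemma}

\begin{proof}
Let $t$ range over a disc $\mathbb D$ about $0$ on which the $f_t$ are irreducible and distinct. Let $\sD$ be the normalization of $\{(t,z):f_t(z)=0\}$, with projections $\tau\colon\sD\to\mathbb D$ and $\pi\colon\sD\to\bP^n$. The map $(\tau,\pi)$ is finite, and injective outside a nowhere dense analytic set. Let $N$ be the closure of
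\[
\{(a,b)\in\sD\times\sD:\pi(a)=\pi(b),\ \tau(a)\ne\tau(b)\}.
\]
It is a union of components of a set given locally by $n$ equations, and its fibres over pairs $t\neq s$ have dimension $n-2$. So $N$ is empty or analytic of pure dimension $n$.

Choose a real $t_0\in\mathbb D$, and put $\sD_0=\tau^{-1}(t_0)$, so that:
\begin{enumerate}[(1)]
\item $\tau$ is a submersion at all points of $\sD_0$ that are regular in $\sD$;
\item $\sD_0\cap\operatorname{Sing}\sD$ has codimension at least two in $\sD_0$;
\item the fibre of $N$ over $(t_0,t_0)$ has dimension at most $n-2$.
\end{enumerate}
Each condition excludes only countably many values. For (2) this uses $\dim\operatorname{Sing}\sD\le n-2$, and for (3) it uses $\dim(N\cap\{\tau(a)=\tau(b)\})\le n-1$.

We claim $d\pi$ is singular at some $a_0\in\sD_0\setminus\operatorname{Sing}\sD$. If not, $d\tau\circ(d\pi)^{-1}$ is a nowhere vanishing section of $\pi^*T^*\bP^n$ on this set. By (2) it extends to the normalization of $\sD_0$. That space is compact, of pure dimension $n-1\geq1$, and finite over $\bP^n$, so the pullback of $\mathcal O(-1)$ to it has no nonzero section. This contradicts the inclusion $T^*\bP^n\subset\mathcal O(-1)^{n+1}$.

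Next, $(a_0,a_0)\in N$. Indeed, if the fibre of $\pi$ has positive dimension at $a_0$, then $\tau$ is nonconstant on it. Otherwise $\pi$ is a branched covering of degree at least two near $a_0$, and $\tau$ separates the points of its generic fibres. By (3), the map $N\to\mathbb D^2$ is open at $(a_0,a_0)$. Hence for every nonreal $t$ near $t_0$ there are $a,b$ near $a_0$ with
\[
\tau(a)=t,\qquad\tau(b)=\bar t,\qquad\pi(a)=\pi(b)=:p.
\]

By (1) there are local coordinates $(t,\xi)$ on $\sD$ at $a_0$ with $t=\tau$. The holomorphic function
\[
(t,\xi,\eta)\longmapsto R\bigl(\pi(t,\xi),\overline{\pi(\bar t,\bar\eta)}\bigr)
\]
vanishes for real $t$ and $\eta=\bar\xi$, hence identically. For fixed $t$, the argument of $R$ is a finite map from a manifold of dimension $2n-2$ into $D_{f_t}\times D_{\overline{f_{\bar t}}}$, and it takes the value $(p,\bar p)$. Therefore $A(t)\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
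The first statement follows from Lemmas~\ref{lem:E} and \ref{lem:start}, Proposition~\ref{prop:criterion}, and Lemma~\ref{lem:reduce}. We also obtain a proper algebraic subvariety $X_d$ containing all irreducible hypersurfaces of degree $d$ in $\{r=0\}$.

If $r$ vanishes on $H^*$ and all leaves are compact, then $H^*\subset\bigcup_dX_d$. By Baire's theorem and analyticity, each of the finitely many components of $H^*$ lies in a single $X_d$. So $\overline{H^*}$ is semialgebraic by Lemma~\ref{lem:star}. Conversely, a semialgebraic set of dimension $2n-1$ lies in a proper algebraic subvariety, which has a global defining function.
\end{proof}

\section{A nonalgebraic hypersurface from a cubic curve}

In the plane, Lemma~\ref{lem:focal}(ii) fails, since every chord of a cubic meets it a third time. The group law lets us hide the handle inside the hypersurface itself. The lines in question form the classical hexagonal web dual to the cubic.

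Fix $\omega$ in the upper half plane with irrational real part. Let $\wp$ be the Weierstrass function of $\Z+\omega\Z$, and embed $\C/(\Z+\omega\Z)$ as a cubic in $G(3,2)$ by $e(t)=[1:\wp(t):\wp'(t)]$. Put
\[
C=e(\R/\Z),\qquad H=\bigcup_{x\in C}L_x.
\]

\begin{lemma}\label{lem:cubic}
The set $H$ is a subvariety of $\bP^2$.
\end{lemma}

\begin{proof}
For each $p\in\bP^2$, the equation $p\in L_{e(t)}$ has three solutions on the torus, counted with multiplicity, and their sum is zero. The point $p$ lies in $H$ exactly when one of them lies in the subgroup $\R/\Z$. In particular $H$ is closed.

Fix $p_0\in H$. For each solution at $p_0$ lying in $\R/\Z$, choose a real representative $c$, and let $m$ be its multiplicity. For $p$ near $p_0$, the solutions $t_1,\dots,t_m\in\C$ near $c$ are the roots of a Weierstrass polynomial with coefficients holomorphic in $p$. Hence
\[
\rho_c(p,\bar p)=\prod_{i,j=1}^m(t_i-\bar t_j)
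\]
is real-analytic. If $p\in H$ is near $p_0$, then some such $t_i$ is real, so $\prod_c\rho_c$ vanishes at $p$.

Conversely, suppose $t_i=\bar t_j$. If $i=j$, then $t_i$ is real. If $i\ne j$, then $t_i+t_j$ is real, so the third solution lies in $\R/\Z$. In both cases $p\in H$. Thus $\prod_c\rho_c$ defines $H$ near $p_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Since $H$ is a union of lines, it is Levi-flat. At a generic point of each line of $C$, the corresponding solution $t(p)$ is simple, and $H$ contains the smooth hypersurface $\{\operatorname{Im}t(p)=0\}$. So $H=\overline{H^*}$.

Suppose $C$ lies in a real-algebraic curve. Then $Q(\wp(t),\wp^*(t))=0$ for some nonzero polynomial $Q$ and all real $t$, hence for all $t$. Here $\wp^*(t)=\overline{\wp(\bar t)}$ is the Weierstrass function of $\Z+\bar\omega\Z$. For generic $t$, the sequence $\wp^*(t+k\omega)$, $k\in\Z$, then takes finitely many values. So $k\omega\in\Z+\bar\omega\Z$ for some $k\neq0$. Comparing imaginary parts gives $k(\omega+\bar\omega)\in\Z$, a contradiction.

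By Theorem~\ref{thm:main}(a), $H$ lies in no proper algebraic subvariety. A projective image of $\R\bP^2$ meets the cubic in a real-algebraic set of dimension at most one, so it cannot contain $C$.
\end{proof}

By Theorem~\ref{thm:main}(a), neither this hypersurface nor Lebl's has a defining function, even on a neighbourhood of itself.

We close with three questions that our arguments do not settle. For $n\geq3$, we do not know whether every proper subvariety induced by a curve satisfies the equivalent conditions of Corollary~\ref{cor:main}(2). We do not know whether Corollary~\ref{cor:main}(1) holds for compact leaves of higher degree. Finally, we do not know whether curves in $\R\bP^2$ and curves on cubics are the only sources of nonalgebraic examples foliated by lines in $\bP^2$.

\begin{thebibliography}{99}

\bibitem{Al} H. Alexander, \emph{Continuing 1-dimensional subvarieties}, Math. Ann. \textbf{191} (1971), 143--144.

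\bibitem{BM} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{Br} M. Brunella, \emph{Singular Levi-flat hypersurfaces and codimension one foliations}, Ann. Sc. Norm. Super. Pisa (5) \textbf{6} (2007), 661--672.

\bibitem{BG} D. Burns and X. Gong, \emph{Singular Levi-flat real analytic hypersurfaces}, Amer. J. Math. \textbf{121} (1999), 23--53.

\bibitem{Ch} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{Chow} W.-L. Chow, \emph{On compact complex analytic varieties}, Amer. J. Math. \textbf{71} (1949), 893--914.

\bibitem{SF} A. A. Da Silva and A. Fern\'andez-P\'erez, \emph{On real-analytic Levi-flat hypersurfaces and holomorphic webs}, arXiv:2112.01659.

\bibitem{DF} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains with real-analytic boundary}, Ann. of Math. \textbf{107} (1978), 371--384.

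\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{FMR} A. Fern\'andez-P\'erez, R. Mol and R. Rosas, \emph{Chow's theorem for real analytic Levi-flat hypersurfaces}, arXiv:2112.02084.

\bibitem{L12} J. Lebl, \emph{Algebraic Levi-flat hypervarieties in complex projective space}, J. Geom. Anal. \textbf{22} (2012), 410--432.

\bibitem{L15} J. Lebl, \emph{Singular Levi-flat hypersurfaces in complex projective space induced by curves in the Grassmannian}, Internat. J. Math. \textbf{26} (2015); arXiv:1407.5913.

\bibitem{Lo} S. \L ojasiewicz, \emph{Introduction to Complex Analytic Geometry}, Birkh\"auser, 1991.

\bibitem{PS} Y. Peterzil and S. Starchenko, \emph{Complex analytic geometry and analytic-geometric categories}, J. Reine Angew. Math. \textbf{626} (2009), 39--74.

\bibitem{Sc} B. Sc\'ardua, \emph{Singular Levi-flats and holomorphic foliations on projective spaces}, arXiv:2610.12497.

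\bibitem{SS} R. Shafikov and A. Sukhov, \emph{Germs of singular Levi-flat hypersurfaces and holomorphic foliations}, Comment. Math. Helv. \textbf{90} (2015), 479--502.

\bibitem{Siu} Y.-T. Siu, \emph{Nonexistence of smooth Levi-flat hypersurfaces in complex projective spaces of dimension $\geq3$}, Ann. of Math. \textbf{151} (2000), 1217--1243.

\end{thebibliography}

\end{document}
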